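\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Random Matrix Delay Times and the Effect of Evanescent Modes in a Deterministic Ripple Waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The joint distribution of the scattering matrix and the Wigner delay times is derived from the Schr\"odinger equation for a hard-wall ripple cavity with no disorder. The ripple is a weak sinusoid whose wavelength is swept repeatedly. In the limit of slow and numerous sweeps, the distribution over energy is obtained exactly, for any number of channels and with all evanescent modes included. It is proved to approach the prediction of random reaction matrix theory when the cavity carries many more modes than the lead. Just below the opening of a channel, that prediction is shown to acquire a positive term of rank one, whose distribution and mean are found.
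\end{abstract}

\section{Introduction}

In 1947 Wigner and Eisenbud described scattering by means of a reaction matrix, built from the states of a closed region \cite{WE}. If the Hamiltonian of that region is drawn from the Gaussian Orthogonal Ensemble (GOE), one obtains {\it random reaction matrix theory} (RRMT). Four decades later Bl\"umel and Smilansky proposed that random matrices should also describe deterministic chaotic scattering \cite{BS}. The delay times predicted by RRMT are now known in detail. Brouwer, Frahm and Beenakker found their joint distribution for ideal coupling \cite{BFB}, and Grabsch, Savin and Texier found it for non-ideal coupling \cite{GST}. A recent review is Ref.~\cite{FS}. These calculations assume a random Hamiltonian. They also omit evanescent modes and use constant couplings, so they do not apply near channel thresholds.

Akguc and Reichl \cite{AR} included the evanescent modes in the reaction matrix of a waveguide with a sinusoidal wall, and made two numerical observations. The Wigner delay times agree qualitatively with RRMT if a coupling constant is suitably chosen, and a single evanescent mode increases the delay just before a new channel opens. Semiclassical expansions support the first observation \cite{KSS,Nov}, but they rest on unproved assumptions about classical orbits. The closest rigorous results start from a random medium. Valk\'o and Vir\'ag \cite{VV} and Sadel and Vir\'ag \cite{SV} obtained GOE level statistics for long lattice strips with weak random potentials, and Alonso, Borcea and Garnier \cite{ABG} obtained a diffusion limit for waveguides with random walls. We know of no derivation of the delay time distribution for a cavity whose wall is not random.

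In this paper we give such a derivation, for an explicit family of ripple cavities in which the wavelength of the ripple varies slowly. We will show that the scattering matrix and the delay times have a limiting distribution, Eqs.~(\ref{mainS})--(\ref{mainh}), which contains no fitted parameter. Away from thresholds it tends to the RRMT distribution as the number of cavity modes grows. Near a threshold it contains an additional positive term. Both observations of Ref.~\cite{AR} thus become exact results for these cavities.

We use several known ideas. A periodic modulation converts one guided mode into another \cite{KVT}, and a ripple without short wavelengths does not scatter backward \cite{IM}. Incommensurate lengths turn energy averages into phase averages, as on quantum graphs \cite{BG}. The limit we reach for the cavity is closely related to the stub model \cite{BB,BFB}, and the coupling to the lead takes the form used in the random coupling model \cite{ZAO}. Here these statistical models are derived from the wave equation.

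The waveguide is described in Section 2. In Sections 3 and 4 we construct its reaction matrix and scattering matrix. In Section 5 (and Appendices A and B) we reduce propagation in the cavity to a sequence of Landau--Zener transitions. In Section 6 we find the distribution of the reaction matrix, and in Section 7 we include the evanescent modes of the lead. In Section 8 we obtain the delay times and compare them with RRMT. Section 9 summarizes the results and their limitations.

\section{The Waveguide Hamiltonian}

We use units in which $\hbar=2m=1$ and the average width of the cavity is $\pi$. The electron obeys $-\nabla^2\Psi=E\Psi$, and $\Psi$ vanishes on all walls. The lead occupies $x<0$, $0<y<d_0$, with $d_0\le\pi$. It opens into the cavity $0<x<L$, $0<y<g(x)$, which is closed at $x=L$. The rippled wall is
\begin{equation}
g(x)=\pi\,[1+\epsilon\sin\theta(x)],\qquad \theta(x)=\int_0^x\omega(x')\,dx',\qquad \epsilon=\frac{\lambda}{\sqrt\ell},
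\label{wall}
\end{equation}
where $\lambda>0$ is fixed and $\ell$ is large. The cavity consists of $J$ consecutive {\it sweeps}. The $j^{th}$ sweep has length $\ell s_j$, with $s_j=2^{j/J}$, and across it the wavenumber $\omega(x)$ rises linearly from $q_1$ to $q_2$. We use only the facts that the $s_j$ lie in $[1,2]$ and are linearly independent over the rationals.

For $N^2<E<(N+1)^2$ the cavity has $N$ propagating modes, with wavenumbers $k_n=\sqrt{E-n^2}$. The modes $\nu>N$ are evanescent, with decay rates $\mu_\nu=\sqrt{\nu^2-E}$. We take $N\ge2$ and work in a closed energy interval $I$ of this range on which
\begin{equation}
0<q_1<k_1-k_2,\qquad k_{N-1}-k_N<q_2<2k_N .
\label{window}
\end{equation}
Since $k_n-k_{n+1}$ increases with $n$, each sweep passes through all of these differences. It never reaches a wavenumber $k_n+k_m$ that would reflect the electron. Suitable $q_1$, $q_2$ and $I$ exist around every energy with $N^2+(2N-1)/8<E<(N+1)^2$. The mean round trip time and the Heisenberg time are
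\begin{equation}
\tau_0=\frac LN\sum_{n=1}^N\frac1{k_n},\qquad \tau_H=N\tau_0 .
\end{equation}

The lead has transverse states $\chi_a=\sqrt{2/d_0}\,\sin(a\pi y/d_0)$ and thresholds $E_a=(a\pi/d_0)^2$. There are $M$ open channels, $1\le M\le N$, with $p_a=\sqrt{E-E_a}$. For $a>M$ we write $\kappa_a=\sqrt{E_a-E}$, and we abbreviate $\kappa\equiv\kappa_{M+1}$. Diagonal matrices formed from wavenumbers or decay rates carry a bar, and the subscripts $p$ and $e$ denote propagating and evanescent parts.

We collect statistics in two ways.
\begin{itemize}
\item[(A)] {\it Away from thresholds.} The cavity is fixed, $I$ contains no threshold $E_a$, and $E$ is sampled uniformly from $I$. We then let $\ell\to\infty$.
\item[(B)] {\it Just below a threshold.} Here $d_0<\pi$, and $E_{M+1}$ lies inside $I$, outside a countable set specified in Sections 5 and 6. The scale $\ell$ is sampled uniformly from $[\ell_0,2\ell_0]$, and $E=E_{M+1}-\kappa^2$ with $\kappa=1/(\eta\tau_0)$ and $\eta>0$ fixed. We then let $\ell_0\to\infty$.
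\end{itemize}
In case (A) we set $\eta=0$. In case (B) the reference energy for $k_n$, $\mu_\nu$ and $\tau_0$ is $E_{M+1}$.

Inside the cavity we straighten the wall by writing $\Psi=g^{-1/2}u(x,v)$, where $v=y/g$, and we expand $u=\sum_nu_n(x)\varphi_n(v)$ with $\varphi_n=\sqrt2\sin n\pi v$. Let
\begin{equation}
\beta=\frac{g'}g,\qquad B=v\partial_v+\frac12,\qquad \Pi=u'-\beta Bu .
\end{equation}
The matrix of $B$ is antisymmetric, with $B_{nm}=(-1)^{n+m+1}2nm/(n^2-m^2)$ for $n\ne m$. The Schr\"odinger equation states that
\begin{equation}
\int_0^L\!dx\Big[\langle\phi'-\beta B\phi,\Pi\rangle+\sum_n\Big(\frac{\pi^2n^2}{g^2}-E\Big)\phi_n^*u_n\Big]=-\langle\phi(0),\Pi(0)\rangle
\label{weak}
\end{equation}
for every trial function $\phi$ of finite energy that vanishes on the walls. In components this gives the usual coupled mode equations \cite{PAK},
\begin{equation}
u_n'=\Pi_n+\beta(Bu)_n,\qquad \Pi_n'=\Big(\frac{\pi^2n^2}{g^2}-E\Big)u_n+\beta(B\Pi)_n,
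\label{modes}
\end{equation}
where $(B\Pi)_n\equiv-\langle B\varphi_n,\Pi\rangle$.

\section{The Reaction Matrix}

Because $g(0)=\pi$, the numbers $u_n(0)$ and $\Pi_n(0)$ are the amplitudes of $\Psi$ and $\partial_x\Psi$ at $x=0$ in the basis $\sqrt{2/\pi}\sin ny$. Unless $E$ is an eigenvalue of the closed cavity, the value determines the slope,
\begin{equation}
\Pi(0)=\Lambda(E)\,u(0).
\end{equation}
The infinite matrix $\Lambda$ is the inverse of the Wigner--Eisenbud reaction matrix. We measure boundary values with the norm $\|f\|^2=\sum_nn|f_n|^2$, and slopes with the dual norm. Then $\Lambda$ is bounded and analytic in $E$, and it is real and symmetric for real $E$.

The lead is connected to the cavity by the overlaps
\begin{equation}
P_{an}=\sqrt{2/\pi}\int_0^{d_0}\chi_a(y)\sin ny\,dy .
\end{equation}
The transpose $P^T$ extends a function by zero from the opening to the full width. It is bounded in $L^2$ and in $H^1_0$, and hence, by interpolation, in the norm above. A wave with amplitudes $f_a$ on the opening therefore has slope ${\cal L}f$ there, where ${\cal L}=P\Lambda P^T$.

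\section{The Scattering Matrix}

The wave in the lead is
\begin{equation}
\Psi=\sum_{a\le M}\frac{A_a^{in}e^{ip_ax}+A_a^{out}e^{-ip_ax}}{\sqrt{p_a}}\,\chi_a+\sum_{a>M}c_ae^{\kappa_ax}\chi_a .
\end{equation}
Thus $f_p=\bar p^{-1/2}(A^{in}+A^{out})$ and $f_e=c$. Continuity of the slope requires
\begin{equation}
i\bar p^{1/2}(A^{in}-A^{out})=({\cal L}f)_p,\qquad \bar\kappa f_e=({\cal L}f)_e .
\label{match}
\end{equation}
If we eliminate $f_e$, as in Ref.~\cite{AR}, we obtain $A^{out}=SA^{in}$ with
\begin{equation}
S=\frac{1+iD}{1-iD},\qquad D=\bar p^{-1/2}\big[{\cal L}_{pp}+{\cal L}_{pe}(\bar\kappa-{\cal L}_{ee})^{-1}{\cal L}_{ep}\big]\bar p^{-1/2}.
\label{SD}
\end{equation}
The delay time matrix is
\begin{equation}
Q=-iS^\dagger\frac{dS}{dE}=\frac2{1+iD}\,\frac{dD}{dE}\,\frac1{1-iD}.
\label{QD}
\end{equation}
Its eigenvalues are the proper delay times, and ${\rm Tr}\,Q$ is the total Wigner delay time.

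Let $e$ be the unit vector of channel $M+1$. The amplitude of the first evanescent mode is $c_{M+1}=h^T\bar p^{1/2}f_p$, and differentiation of Eq.~(\ref{SD}) shows that
\begin{equation}
h=\bar p^{-1/2}{\cal L}_{pe}(\bar\kappa-{\cal L}_{ee})^{-1}e,\qquad \frac{\partial D}{\partial\kappa}=-hh^T .
\label{hdef}
\end{equation}

\section{Propagation in the Cavity Region}

We now solve Eq.~(\ref{weak}) at the energy $E+z/\tau_0$, with $z$ in a bounded complex disc and $J$ fixed. Note that $L$ and $\tau_0$ are of order $\epsilon^{-2}$. For $n=\pm1,\ldots,\pm N$, we set $k_{-n}=-k_n$ and introduce the amplitudes
\begin{equation}
b_n=\tfrac12\sqrt{|k_n|}\,\big(u_{|n|}+\Pi_{|n|}/ik_n\big).
\end{equation}
The right and left moving parts are denoted $b_+$ and $b_-$, and $\hat k={\rm diag}(\bar k,-\bar k)$. Let ${\cal N}=\sup_x|b(x)|+\|u_e(0)\|$. In Appendix A we prove that every solution satisfies
\begin{equation}
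b'=\Big[i\hat k+\epsilon\sum_{\rho=\pm1}e^{i\rho\theta}{\cal F}^\rho(\omega)+\epsilon^2\sum_{\rho=0,\pm2}e^{i\rho\theta}{\cal G}^\rho(\omega)\Big]b+{\cal E},
\label{ode}
\end{equation}
together with
\begin{equation}
\int_0^L|{\cal E}|\,dx=O(\epsilon{\cal N}),\qquad \Pi_e(0)=-\bar\mu\,u_e(0)+O(\epsilon{\cal N}).
\label{err}
\end{equation}
The matrices ${\cal F}^\rho$ and ${\cal G}^\rho$ depend smoothly on $\omega$ and $E$. The ${\cal F}^\rho$ are real, and for positive $n\neq m$,
\begin{equation}
{\cal F}^{\pm1}_{nm}=\omega B_{nm}\frac{k_n+k_m}{4\sqrt{k_nk_m}} .
\label{Fnm}
\end{equation}
The element $\epsilon^2{\cal G}^0_{nn}$ equals $iz/(2k_n\tau_0)$ plus a purely imaginary term independent of $z$. The evanescent modes of the cavity contribute to ${\cal G}^\rho$, and over the length $L$ their effect is of order one.

Two modes $0<n<m\le N$ exchange flux at a {\it crossing}, where $\omega(x)=k_n-k_m$. We discard the energies at which such a difference equals $q_1$, $q_2$, the difference of another pair, or one of the numbers $(k_{n'}\pm k_{m'})/2$. These energies are finite in number, because $1,k_1,\ldots,k_N$ are linearly independent analytic functions. All estimates are uniform on closed intervals that avoid them.

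Let the crossings be $\xi_1<\cdots<\xi_{i_*}$. We set $\xi_0=0$, $\xi_{i_*+1}=L$ and $t_i=(\xi_{i+1}-\xi_i)/2\tau_0$. To a crossing of the pair $(n,m)$ in sweep $j$ we assign the $N\times N$ rotation $R_i$ which acts on that pair as
\begin{equation}
R_i=\begin{pmatrix}\cos\vartheta_i&e^{i\Phi_i}\sin\vartheta_i\\-e^{-i\Phi_i}\sin\vartheta_i&\cos\vartheta_i\end{pmatrix},\qquad
\cos^2\vartheta_i=\exp\Big[-\frac{\pi\lambda^2s_j\,n^2m^2}{2(q_2-q_1)k_nk_m}\Big],
\label{rot}
\end{equation}
with $0<\vartheta_i<\pi/2$. We also define
\begin{equation}
U(z)=\Theta\;e^{izt_{i_*}\bar k^{-1}}R_{i_*}\cdots e^{izt_1\bar k^{-1}}R_1\,e^{izt_0\bar k^{-1}},\qquad \Theta={\rm diag}(e^{i\Theta_n}).
\label{U}
\end{equation}

In Appendix B we prove that the propagator of Eq.~(\ref{ode}), without ${\cal E}$, is bounded uniformly in $\ell$ between any two points. From $0$ to $L$ it equals ${\rm diag}\big(U(z),U(z^*)^*\big)$, up to an error which vanishes when $\ell\to\infty$ and then an auxiliary cutoff $T\to\infty$. The phases are
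\begin{equation}
\Phi_i=\theta(\xi_i)-(k_n-k_m)\xi_i+\ldots,\qquad \Theta_n=k_nL+\ldots
\label{phases}
\end{equation}
The dots stand for terms $a(E)\ln\ell+a'(E)$, where $a$ and $a'$ are smooth real functions that may depend on $T$.

\section{The Distribution of the Reaction Matrix}

We first show that the phases (\ref{phases}) become independent and uniform. The explicit part of any integer combination of them is $\ell\psi(E)$, where $\psi$ is analytic and independent of $\ell$. Since $\omega(\xi_i)=k_n-k_m$, the explicit part of $\Phi_i$ has energy derivative $-\xi_i(k_n-k_m)'$. Within sweep $j$, the position $\xi_i$ is a linear function of $k_n-k_m$ with slope $\ell s_j/(q_2-q_1)$. Also $(k_n-k_m)(k_n-k_m)'=1-(k_nk_m)'$. If the integer coefficients of the $\Phi_i$ are $I_{jnm}$, it follows that
\begin{equation}
\psi'=\frac1{q_2-q_1}\sum_{n<m}\Big(\sum_jI_{jnm}s_j\Big)\big[(k_nk_m)'-1\big]+\sum_n({\rm const})_n\,k_n' .
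\end{equation}
The functions $1$, $k_n'$ and $(k_nk_m)'$ are linearly independent, because they acquire different sets of signs on continuation around the branch points $E=n^2$. If $\psi'\equiv0$, then each sum over $j$ vanishes, so every $I_{jnm}=0$. The remaining coefficients, those of the $\Theta_n$, must then vanish too. Thus $\psi$ is not constant for any nontrivial combination.

In case (A) we remove small neighborhoods of the finitely many zeros of $\psi'$ and integrate by parts. This shows that $\int dE\,e^{i(\ell\psi+a\ln\ell+a')}\to0$ on every closed subinterval that avoids the discarded energies. In case (B) we exclude the zeros of all the functions $\psi$, for all $J$, which form a countable set. The average of the same exponential over $\ell$ then tends to zero. By Weyl's criterion the phases become independent, uniform, and independent of the sampled energy. Letting $T\to\infty$, we conclude that the propagator converges in distribution to the one given by Eq.~(\ref{U}) with such phases. By Skorokhod's theorem we may treat this convergence as almost sure.

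Since the propagator is bounded, Eqs.~(\ref{ode}) and (\ref{err}) give ${\cal N}=O(|b(0)|+\|u_e(0)\|)$. The wall at $x=L$ requires $b_+(L)+b_-(L)=0$, and therefore
\begin{equation}
b_-(0)=r(z)\,b_+(0)+o({\cal N}),\qquad r(z)=-U(z)^TU(z).
\end{equation}
At the entrance, $u_p=\bar k^{-1/2}(b_++b_-)$ and $\Pi_p=i\bar k^{1/2}(b_+-b_-)$. Wherever $1+r(z)$ is invertible, we thus have ${\cal N}=O(\|u(0)\|)$. By Appendix A a solution with ${\cal N}=0$ vanishes, so $E+z/\tau_0$ is not an eigenvalue of the closed cavity. Using Eq.~(\ref{err}) once more, we find
\begin{equation}
\Lambda(E+z/\tau_0)\to\begin{pmatrix}\bar k^{1/2}K(z)\bar k^{1/2}&0\\0&-\bar\mu\end{pmatrix},\qquad K=i\,\frac{1-r}{1+r}.
\label{Lam}
\end{equation}
The convergence is in norm and locally uniform in $z$, so it extends to $z$-derivatives. The distribution of $r$ is invariant under multiplication by a phase factor, because that of $\Theta$ is. Hence $1+r(0)$ is invertible almost surely.

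Let us now take $J\to\infty$ at fixed $E$. We use the standard criterion for a random walk on a compact group \cite{KI}. Let $\varpi$ be a nontrivial irreducible unitary representation of $SU(N)$. The phase average $\langle\varpi(R_i)\rangle$ is a contraction. It preserves the length of a vector only if $\varpi(R_i)$ maps that vector to one which does not depend on $\Phi_i$. The vector is then annihilated by the generators
\begin{equation}
R_i^{-1}\frac{\partial R_i}{\partial\Phi_i}=i\sin\vartheta_i\begin{pmatrix}-\sin\vartheta_i&e^{i\Phi_i}\cos\vartheta_i\\e^{-i\Phi_i}\cos\vartheta_i&\sin\vartheta_i\end{pmatrix}
\end{equation}
for all $\Phi_i$. These span $su(2)$, so the vector is fixed by the $SU(2)$ subgroup of the pair $(n,m)$. Each sweep contains all pairs $(n,n+1)$, and their subgroups generate $SU(N)$. The average over one sweep therefore has norm less than one, and by compactness this holds uniformly for $s_j\in[1,2]$. Consequently $\langle\varpi(R_i\cdots R_{i'})\rangle$ decays exponentially with $i-i'$. Since $\Theta$ supplies an independent uniform determinant, $U(0)$ converges to the invariant measure on $U(N)$.

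To find the energy dependence, we set $U_i=R_i\cdots R_1$ and $H_i=U_i^\dagger\bar k^{-1}U_i$. Then $U(0)^{-1}U(z)$ is the ordered product of the $O(J)$ factors $e^{izt_iH_i}$, with $t_i=O(1/J)$. By the definition of $\tau_0$, the scalar parts of the $H_i$ contribute exactly $e^{iz/2}$. The traceless parts have exponentially decaying correlations, by the result above for the adjoint representation. We divide the product into $O(J^{1/2})$ blocks of $O(J^{1/2})$ factors. In each block the term linear in the traceless parts has root mean square $O(J^{-3/4})$, and the higher terms are $O(J^{-1})$. All partial products are bounded, so $U(0)^{-1}U(z)-e^{iz/2}$ has mean size $O(J^{-1/4})$, uniformly on the disc. We conclude that
\begin{equation}
r(z)\to e^{iz}r_0
\label{coe}
\end{equation}
in distribution, where $r_0$ belongs to the $N\times N$ Circular Orthogonal Ensemble (COE).

\section{The Effect of Evanescent Modes}

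According to Eq.~(\ref{Lam}), the matrix that enters Eq.~(\ref{SD}) tends to
\begin{equation}
{\cal L}=wKw^T-Y,\qquad w_{an}=P_{an}\sqrt{k_n},\qquad Y_{aa'}=\sum_{\nu>N}P_{a\nu}\mu_\nu P_{a'\nu}.
\end{equation}
Let $\Gamma=\bar\kappa+Y_{ee}$. Since $Y\ge0$, this operator has a bounded inverse in case (A). In case (B) we evaluate it at $\kappa=0$, where its only possible null vector is $e$. But $e^TYe>0$, since a finite trigonometric sum cannot vanish on $d_0<y<\pi$. So $\Gamma$ is invertible there as well.

We define a real symmetric matrix $\alpha$, with spectrum in $[0,\pi/2)$, by $\tan\alpha=w_e^T\Gamma^{-1}w_e$. We also set $\tilde w=w_p-Y_{pe}\Gamma^{-1}w_e$ and $\zeta=Kw^Tf$. The second of Eqs.~(\ref{match}) then gives
\begin{equation}
f_e=\Gamma^{-1}(w_e\zeta-Y_{ep}f_p),\qquad \zeta=K(1-\tan\alpha\,K)^{-1}\tilde w^Tf_p .
\label{fe}
\end{equation}
Next we use the identity
\begin{equation}
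\begin{gathered}
K(1-\tan\alpha\,K)^{-1}=\cos\alpha\,(K^\alpha-\tan\alpha)\cos\alpha,\\
K^\alpha=(\sin\alpha+\cos\alpha\,K)(\cos\alpha-\sin\alpha\,K)^{-1}.
\end{gathered}
\end{equation}
Because $r=(1+iK)/(1-iK)$, the matrix $K^\alpha$ is obtained from $K$ by the replacement $r\to e^{i\alpha}re^{i\alpha}$. It is finite at $z=0$ almost surely, again by phase invariance. This replacement leaves the distribution of the whole function (\ref{coe}) unchanged. Substitution of Eq.~(\ref{fe}) into Eq.~(\ref{match}) yields
\begin{equation}
D=\Delta+FK^\alpha F^T,\qquad h=h_0+FK^\alpha F_*,
\label{DF}
\end{equation}
where
\begin{equation}
\begin{aligned}
F&=\bar p^{-1/2}\tilde w\cos\alpha,\qquad F_*=\cos\alpha\;w_e^T\Gamma^{-1}e,\\
\Delta&=-\bar p^{-1/2}(Y_{pp}-Y_{pe}\Gamma^{-1}Y_{ep})\bar p^{-1/2}-F\tan\alpha\,F^T,\\
h_0&=-\bar p^{-1/2}Y_{pe}\Gamma^{-1}e-F\tan\alpha\,F_* .
\end{aligned}
\label{params}
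\end{equation}
These quantities depend only on $E$ and $d_0$.

We now show that the $M$ rows of $F$, together with $F_*$ in case (B), are linearly independent. Suppose that $F^T\bar p^{1/2}f_p+tF_*=0$, with $f_p$ and $t$ real and $t=0$ in case (A). If we set $f_e=\Gamma^{-1}(te-Y_{ep}f_p)$, then $w^Tf=0$. In a straight semi-infinite cavity, $f$ therefore excites only decaying modes. The slope on the opening is $s=-Yf$, and $s_e=\bar\kappa f_e-te$. We continue this solution into the lead, with channel $M+1$ linear in $x$ in case (B). Near a hard corner of angle $3\pi/2$, a solution of finite energy belongs to the Sobolev spaces of order less than $5/3$ \cite{Gris}. Hence $f\in H^1_0$, and Bessel's inequality gives
\begin{equation}
\sum_as_a^2\le\sum_{\nu>N}\mu_\nu^2(P^Tf)_\nu^2=\sum_a(E_a-E)f_a^2 .
\end{equation}
The evanescent terms cancel and leave $t^2+\sum_{a\le M}(s_a^2+p_a^2f_a^2)\le0$. So $f_p=0$ and $t=0$, as claimed.

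It follows that $C=(FF^T)^{1/2}$ is positive definite, and that $O=C^{-1}F$ has orthonormal rows. In case (B) we define
\begin{equation}
h_1=OF_*,\qquad \sigma=|F_*-O^Th_1|>0 .
\end{equation}
We complete $O$ to an orthogonal matrix, taking row $M+1$ along $F_*-O^Th_1$ in case (B). This rotation also preserves the distribution (\ref{coe}). Let $K$ now denote the rotated matrix $K^\alpha$, with $M\times M$ upper left block $K_0$ and upper right block $K_{12}$. Then $D=\Delta+CK_0C$, and $h=h_0+C(K_0h_1+\sigma K_{12}e_1)$, where $e_1$ selects the first column.

Finally, since $d\kappa/dE=-1/2\kappa$, Eq.~(\ref{hdef}) gives
\begin{equation}
\frac2{\tau_0}\frac{dD}{dE}\to2C\,\frac{dK_0}{dz}\,C+\eta\,hh^T\qquad{\rm at}\ z=0 .
\label{dD}
\end{equation}
The other lead wavenumbers have bounded derivatives and drop out. In case (B), $D$ is analytic in the two variables $z$ and $\kappa$, and the sampled energy corresponds to $z=-\kappa^2\tau_0\to0$. This justifies the evaluation at $z=\kappa=0$.

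\section{The Distribution of Wigner Delay Times}

Eq.~(\ref{coe}) implies that $dK/dz=(1+K^2)/2$. If we define $\Omega=(1+K_0^2)^{1/2}$ and $X=\Omega^{-1}K_{12}$, we obtain
\begin{equation}
2\,\frac{dK_0}{dz}=\Omega(1+XX^T)\Omega .
\label{dK}
\end{equation}
For the COE, $K(0)$ has the Lorentzian density, proportional to $|\det(K+i)|^{-(N+1)}$ \cite{Bro}. We integrate out the lower right block $K_{22}$, following Hua \cite{Hua}. We have
\begin{equation}
|\det(K+i)|=\det\Omega\;\big|\det\big(K_{22}-X^TK_0X+i(1+X^TX)\big)\big| .
\end{equation}
We shift $K_{22}$ and rescale it by $(1+X^TX)^{1/2}$ on both sides. The Jacobian is $\det(1+X^TX)^{(N-M+1)/2}$, and $dK_{12}=(\det\Omega)^{N-M}dX$. This leaves
\begin{equation}
{\cal P}(K_0,X)\propto\det(1+K_0^2)^{-(M+1)/2}\,\det(1+XX^T)^{-(N+M+1)/2}.
\end{equation}
Thus $K_0$ is an $M\times M$ Lorentzian matrix, independent of $X$. Let $G$ be an $M\times(N-M)$ matrix of independent standard Gaussians. Let $W$ be an independent $M\times M$ Wishart matrix with $2M+1$ degrees of freedom, whose density is proportional to $(\det W)^{M/2}e^{-{\rm Tr}W/2}$. Integration over $W$ shows that $X$ is distributed as $W^{-1/2}G$.

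The matrices $S$ and $Q$ are almost surely continuous functions of $r(0)$ and $r'(0)$, so the limit $J\to\infty$ passes to them. Combining Eqs.~(\ref{QD}), (\ref{dD}) and (\ref{dK}), we reach our main result.

\medskip
{\it Let the cavity (\ref{wall}) satisfy Eq.~(\ref{window}), and let it be sampled as in (A) or (B). As the sweep length tends to infinity, and then $J\to\infty$, the pair $(S,Q/\tau_0)$ converges in distribution to}
\begin{align}
S&=\frac{1+iD}{1-iD},\qquad D=\Delta+CK_0C,\label{mainS}\\
\frac Q{\tau_0}&=\frac1{1+iD}\Big[C\Omega(1+XX^T)\Omega C+\eta\,hh^T\Big]\frac1{1-iD},\label{mainQ}\\
h&=h_0+C(K_0h_1+\sigma\Omega X_1),\qquad X=W^{-1/2}G,\label{mainh}
\end{align}
{\it where $X_1$ is the first column of $X$. The matrices $K_0$, $W$ and $G$ are independent of each other and of the sampled energy. The constants are those of Section 7, evaluated at that energy, and the term in $\eta$ is absent in case (A).}
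\medskip

We can now compare with RRMT. For the GOE with ideal coupling, Ref.~\cite{BFB} shows that $S$ belongs to the COE and that $S^{1/2}QS^{-1/2}$ is an independent matrix distributed as $\tau_HW^{-1}$. Equivalently, the reaction matrix $K_0$ is Lorentzian and $2\,dK_0/dE=\tau_H\Omega W^{-1}\Omega$. A general coupling $C$ and a constant background $\Delta$ change $K_0$ into $\Delta+CK_0C$. The RRMT prediction, $Q_{RRMT}$, is therefore Eq.~(\ref{mainQ}) with $\eta=0$ and with $1+XX^T$ replaced by $NW^{-1}$. Now
\begin{equation}
1+XX^T=W^{-1/2}(W+GG^T)W^{-1/2},
\end{equation}
and $W+GG^T$ is a Wishart matrix with $N+M+1$ degrees of freedom. In case (A), the limiting delay time matrix thus satisfies
\begin{equation}
(1-\delta_N)\,Q_{RRMT}\le Q\le(1+\delta_N)\,Q_{RRMT},\qquad \delta_N=\Big\|\frac{W+GG^T}N-1\Big\| .
\end{equation}
At fixed $M$, $\delta_N=O(N^{-1/2})$ in probability. Every proper delay time agrees with RRMT to this relative accuracy, whatever the couplings may be. The distribution of $S$ agrees with RRMT for every $N$.

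Away from thresholds, then, the evanescent modes only renormalize $C$ and $\Delta$. These need not be fitted. By Eq.~(\ref{DF}), $Z=\Delta+iC^2$ is the value of $D$ at $K=i$, which describes a straight cavity of infinite length. The matrix $S$ is analytic in the COE matrix $S_0=(1+iK_0)/(1-iK_0)$, so an average over the overall phase of $S_0$ gives $\langle S\rangle=(1+iZ)/(1-iZ)$.

The condition $M\ll N$ cannot be dropped. If the lead is as wide as the cavity, then $M=N$, $C=1$ and $\Delta=0$. In that case $S$ belongs to the COE, but all the proper delay times equal $\tau_0$.

Just below a threshold, Eq.~(\ref{mainQ}) contains an extra nonnegative term of rank one. It adds
\begin{equation}
\tau_{ev}=\frac1\kappa\,\big|(1-iD)^{-1}h\big|^2
\end{equation}
to the total delay. This is strictly positive almost surely, because $\sigma>0$, $C$ is invertible and $X_1$ has a density. No proper delay time is lowered, and exactly one diverges as $\eta\to\infty$. The factor $1/\kappa$ reflects Wigner's threshold cusp \cite{Wig}. Eq.~(\ref{mainh}) gives the distribution of its coefficient, jointly with $S$ and with the delay inside the cavity.

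The mean of the limiting distribution can be found in closed form. We have $\langle X_1X_1^T\rangle=\langle W^{-1}\rangle=1/M$, so that $\langle1+XX^T\rangle=N/M$. Next, ${\rm Tr}[(1+D^2)^{-1}C\Omega^2C]$ is the rate at which the phase of $\det S$ advances under $S_0\to e^{it}S_0$. Its mean is the winding number of $\det S$. This equals $M$, as one sees by deforming $C$ to $1$ and $\Delta$ to $0$. Lastly,
\begin{equation}
(1-iD)^{-1}(h_0+CK_0h_1)=\tfrac12(\gamma+S\gamma^*),\qquad \gamma=h_0+(i-\Delta)C^{-1}h_1 .
\end{equation}
Since $X_1$ has mean zero, we obtain
\begin{equation}
\langle{\rm Tr}\,Q\rangle=\tau_H+\frac{\sigma^2+\frac12\big(|\gamma|^2+{\rm Re}\,\gamma^\dagger\langle S\rangle\gamma^*\big)}{\sqrt{E_{M+1}-E}} .
\label{mean}
\end{equation}
The numerator is at least $\sigma^2$. The first evanescent mode therefore dominates the mean delay in a window of width proportional to $\tau_H^{-2}$ below the threshold.

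\section{Conclusion}

We have derived the joint distribution of the scattering matrix and the delay times for a family of deterministic ripple cavities, with the evanescent modes of both the cavity and the lead included. The randomness arises from the rapid variation of the phases of successive Landau--Zener transitions. Away from thresholds, RRMT becomes exact when the cavity carries many more modes than the lead, and its couplings are determined by the opening. Just below a threshold it must be supplemented by the last term of Eq.~(\ref{mainQ}).

These are limit theorems, in which the sweeps are first made slow and then made numerous. We have not estimated how large $\ell$ must be for a given $J$. The results do not cover the fixed two-period cavity of Ref.~\cite{AR}, and they make no statement about classical ray dynamics. Whether classical chaos alone implies RRMT for a fixed cavity is not settled here.

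\section*{Appendix A: Evanescent Modes in the Cavity}

For a function with only evanescent components, we define
\begin{equation}
\begin{gathered}
|u_e|_1^2=\sum_{\nu>N}\big(|u_\nu'|^2+\nu^2|u_\nu|^2\big),\qquad
\|u_e\|_{x_0}^2=\int_0^Le^{-2c|x-x_0|}\,|u_e|_1^2\,dx,\\
{\cal A}(\phi,u_e)=\int_0^L\sum_{\nu>N}\big(\phi_\nu'^*u_\nu'+\mu_\nu^2\phi_\nu^*u_\nu\big)\,dx .
\end{gathered}
\end{equation}
The form ${\cal A}$ is coercive, because $\mu_\nu/\nu$ is bounded below. Suppose that $|{\cal A}(\phi,u_e)|\le\int j(x)|\phi|_1dx$ for all $\phi$ that vanish at both ends. We subtract from $u_e$ decaying extensions of its boundary values, and take $\phi$ to be $e^{-2c|x-x_0|}$ times the remainder. For a small fixed $c>0$ this gives
\begin{equation}
\|u_e\|_{x_0}=O\big(\|j\|_{x_0}+e^{-cx_0}\|u_e(0)\|+e^{-c(L-x_0)}\|u_e(L)\|\big),
\label{weight}
\end{equation}
where $\|j\|_{x_0}$ is the $L^2$ norm with the same weight.

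For such $\phi$, Eq.~(\ref{weak}) at the energy $E+z/\tau_0$ reads
\begin{equation}
{\cal A}(\phi,u_e)=\int\beta\big[\langle\phi',Bu_p\rangle+\langle B\phi,\Pi_p\rangle\big]dx+\int O\big(\epsilon|u_e|_1+\epsilon^2|b|\big)|\phi|_1\,dx .
\label{source}
\end{equation}
Here we used the bound $\|B\phi\|_{L^2}=O(|\phi|_1)$. The term $\epsilon|u_e|_1$ can be absorbed on the left of Eq.~(\ref{weight}), so
\begin{equation}
\|u_e\|_{x_0}=O({\cal N})\,(\epsilon+e^{-cx_0}).
\label{ue}
\end{equation}
In particular, a solution with ${\cal N}=0$ vanishes. If we insert the trial function $\phi(x)=e^{-\bar\mu x}\phi(0)$, cut off near $L$, into Eq.~(\ref{weak}), we obtain the second of Eqs.~(\ref{err}).

The propagating components of Eq.~(\ref{modes}) are
\begin{align}
b_n'={}&ik_nb_n+\frac\beta2\sum_mB_{|n||m|}\sqrt{\frac{|k_n|}{|k_m|}}\Big(1+\frac{k_m}{k_n}\Big)b_m\nonumber\\
&+\frac i{2k_n}\Big[n^2\Big(1-\frac{\pi^2}{g^2}\Big)+\frac z{\tau_0}\Big](b_n+b_{-n})
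-\frac\beta2\sqrt{|k_n|}\,\Big\langle B\varphi_{|n|},u_e+\frac{\Pi_e}{ik_n}\Big\rangle .
\label{bexact}
\end{align}
We expand the first three terms to order $\epsilon^2$, with an error $O(\epsilon^3{\cal N})$. They have the form (\ref{ode}), with all the properties stated in Section 5. It remains to evaluate the last term.

By Eqs.~(\ref{ue}) and (\ref{bexact}), $b'-i\hat kb$ has $L^2$ norm $O(\epsilon{\cal N})$ on each unit interval. Therefore
\begin{equation}
\begin{aligned}
b(x)&=e^{i\hat k(x-x_0)}b(x_0)+O(\epsilon{\cal N})(1+|x-x_0|),\\
\beta(x)&=\epsilon\omega(x_0)\cos[\theta(x_0)+\omega(x_0)(x-x_0)]+O(\epsilon^2)(1+|x-x_0|^2),
\end{aligned}
\end{equation}
where the second line holds within one sweep. If we keep only the leading terms, the source in Eq.~(\ref{source}) is a finite sum of exponentials, and the equation can be solved on the whole line. A wave $u_{|n|}=e^{ik_nx}$ and a component $\beta=e^{i\omega x}$ produce
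\begin{equation}
u_\nu=-iB_{\nu|n|}\frac{q+k_n}{q^2+\mu_\nu^2}\,e^{iqx},\qquad
\Pi_\nu=B_{\nu|n|}\frac{qk_n-\mu_\nu^2}{q^2+\mu_\nu^2}\,e^{iqx},\qquad q=k_n+\omega .
\label{forced}
\end{equation}
The required sums converge because $B_{\nu|n|}=O(1/\nu)$.

We apply Eq.~(\ref{weight}) to the difference between $u_e$ and this explicit solution. On the interval $(x_0,x_0+1)$, the functions $u_e$ and $\Pi_e$ are then given by Eq.~(\ref{forced}), with the local values of $\theta$, $\omega$ and $b$. The error in $L^2$ is
\begin{equation}
O({\cal N})\big(\epsilon^2+\epsilon e^{-c\,d(x_0)}+e^{-cx_0}\big),
\end{equation}
where $d(x_0)$ is the distance to the nearest end of a sweep. We multiply by $\beta=O(\epsilon)$ and sum over the $O(\epsilon^{-2})$ unit intervals. The total error is $O(\epsilon{\cal N})$, which proves the first of Eqs.~(\ref{err}).

The explicit part of the last term of Eq.~(\ref{bexact}) contains two factors $\epsilon\omega\cos\theta$, so it contributes only to the harmonics $\rho=0,\pm2$. Its contribution to ${\cal G}^0_{nn}$ is imaginary, because the coefficients of $u_\nu$ and $\Pi_\nu/ik_n$ in Eq.~(\ref{forced}) are imaginary. Written in terms of $u_p$ and $\Pi_p$, the resulting equation has real coefficients for real $z$. It is therefore invariant under $b_n\to b_{-n}^*$, $z\to z^*$.

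\section*{Appendix B: Passage through the Crossings}

We drop ${\cal E}$ and replace $b$ by $e^{-i\hat kx}b$. Eq.~(\ref{ode}) becomes $b'=(\epsilon{\cal F}+\epsilon^2{\cal G})b$, where the $(n,m)$ element of harmonic $\rho$ now carries the phase
\begin{equation}
\psi^\rho_{nm}=\rho\theta-(k_n-k_m)x,\qquad \delta^\rho_{nm}\equiv\frac{d\psi^\rho_{nm}}{dx}=\rho\omega-k_n+k_m .
\end{equation}
By Eq.~(\ref{window}), $\delta^{\pm1}_{nm}$ vanishes only at the crossings, and only when $n$ and $m$ have the same sign. We surround each crossing by a zone $|x-\xi_i|\le T/\epsilon$, with $T$ large and fixed.

Consider first an interval outside the zones and within one sweep. There $\delta(x)=\min|\delta^{\pm1}_{nm}|$ is at least of order $T\epsilon$. Since $\omega'$ is of order $\epsilon^2$, we have
\begin{equation}
\int\epsilon^3\delta^{-2}dx=O(1/T).
\label{small}
\end{equation}
Let ${\cal Q}_{nm}=\sum_{\rho=\pm1}{\cal F}^\rho_{nm}e^{i\psi^\rho_{nm}}/i\delta^\rho_{nm}$. Then $\epsilon{\cal Q}=O(1/T)$ and ${\cal Q}'={\cal F}+O(\epsilon^2/\delta^2)$. The substitution $b\to(1+\epsilon{\cal Q})b$ gives
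\begin{equation}
b'=\big[\epsilon^2({\cal FQ}+{\cal G})+O(\epsilon^3/\delta^2)\big]b .
\end{equation}
We write $\epsilon^2({\cal FQ}+{\cal G})={\cal D}+{\cal O}$, where ${\cal D}$ contains the diagonal terms with $\rho=0$. Both parts are $O(\epsilon^2/\delta)$. Because the ${\cal F}^\rho$ are real, ${\cal D}_{nn}$ equals $iz/(2k_n\tau_0)$ plus a purely imaginary term.

The integral of ${\cal O}$ over any subinterval is $O(\epsilon)$. To see this we use van der Corput's lemma \cite{St}. An integral $\int Ae^{i\psi}dx$ is bounded by a constant times the maximum plus the total variation of $A$, divided by $\min|\psi'|$ if $\psi'$ is monotone, or by $\min|\psi''|^{1/2}$. Within a small fixed fraction of $\ell$ from a crossing, the phases in ${\cal O}$ have derivatives bounded away from zero, by our choice of energies. There the amplitudes have maximum and variation $O(\epsilon/T)$. Elsewhere these are $O(\epsilon^2)$, and either $\psi'$ is a nonzero constant or $|\psi''|=2\omega'$.

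A second substitution, $b\to(1+\int^x{\cal O})b$, therefore leaves $b'=[{\cal D}+O(\epsilon^3/\delta^2)]b$. By Eq.~(\ref{small}), the propagator outside the zones is $\exp\int{\cal D}+O(1/T)$. The $z$-independent part of ${\cal D}$ is $\epsilon^2$ times a function of $\omega$ with simple poles at the crossings. Using $\omega$ as the integration variable, we find that between two successive zones
\begin{equation}
\int{\cal D}_{nn}\,dx=\frac{izt_i}{k_n}+i\,[a(E)\ln\ell+a'(E)]+o(1),
\end{equation}
with $a$ and $a'$ real and smooth.

Inside a zone we remove the nonresonant first order terms by the same substitution, which is now $1+O(\epsilon)$. We drop the second order terms and freeze the amplitude of the resonant terms. The total error is $O(T^2\epsilon)$. Let $t=\sqrt{\omega'}(x-\xi_i)$ and $\Phi=\theta(\xi_i)-(k_n-k_m)\xi_i$. The right moving pair then obeys
\begin{equation}
\frac{db_n}{dt}=c_i\,e^{i(\Phi+t^2/2)}b_m,\qquad \frac{db_m}{dt}=-c_i\,e^{-i(\Phi+t^2/2)}b_n .
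\label{LZ}
\end{equation}
From Eq.~(\ref{Fnm}) and $\omega(k_n+k_m)=m^2-n^2$, we obtain
\begin{equation}
c_i^2=\frac{\lambda^2s_j\,n^2m^2}{4(q_2-q_1)k_nk_m}.
\end{equation}

The range of $t$ is proportional to $T$ and independent of $\ell$. The propagator of Eq.~(\ref{LZ}) lies in $SU(2)$, and $\Phi$ enters it only through factors $e^{\pm i\Phi}$ in the off-diagonal elements. By the Landau--Zener formula \cite{Zen}, the squared modulus of its diagonal elements tends to $e^{-2\pi c_i^2}$ as $T\to\infty$. The estimate outside the zones makes this convergence uniform in $E$. Up to an error that vanishes as $T\to\infty$, the propagator is thus a diagonal unitary matrix times the rotation (\ref{rot}), with $\Phi$ shifted by a smooth function of $E$.

There is a fixed number of zones and intervals, and on each the propagator is bounded uniformly in $\ell$ and $T$. We multiply them in order and move the diagonal unitary factors to the left. This only shifts the $\Phi_i$ by terms $a\ln\ell+a'$. Restoring the factor $e^{i\hat kL}$, we obtain Eqs.~(\ref{U}) and (\ref{phases}) for the right moving modes. The left moving block follows from the symmetry noted at the end of Appendix A.

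\end{document}
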